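\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf A short proof of Li's characterization of Hamiltonian circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} A Hamiltonian circle of an infinite
locally finite graph is a simple closed curve through all vertices in
its Freudenthal compactification. Li proved that such a circle exists
exactly when some faithful spanning subgraph has a Hamiltonian curve
and has all its ends of degree 2, and that `degree 2' may be relaxed
to `degree at most 3'. We give a short proof of this theorem. Our
subgraph arises by adding disjoint finite paths to the circle, so its
maximum degree is at most 4. We also give a short proof of Li's
principal application, that the prism of an infinite 3-connected cubic
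graph has a Hamiltonian circle.
\end{minipage}
\end{center}

\section{Introduction}

Graphs in this paper are simple and locally finite, and paths and
cycles are finite. Undefined terms are those of Diestel \cite{Di}. An
edge \emph{leaves} a vertex set or a subgraph if exactly one of its
endvertices lies in it.

An \emph{end} of a graph $G$ is an equivalence class of rays (one-way
infinite paths), where two rays are equivalent if no finite vertex set
separates their tails. The set of ends is $\varOmega(G)$. Given an end
$\alpha$ and a finite set $S\subseteq V(G)$, we write $C(S,\alpha)$
for the component of $G-S$ in which the rays of $\alpha$ have their
tails.

The space $|G|$ consists of the 1-complex $G$ and its ends. The basic
neighborhood $\widehat C(S,\alpha)$ of $\alpha$ is made up of
$C(S,\alpha)$, the ends that have rays in it, and the inner points of
the edges leaving it. The boundary of this set lies in $S$, and every
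end lies in the closure of $V(G)$. For connected $G$, the space $|G|$
is compact and Hausdorff \cite{Di}. Its subspaces homeomorphic to
$[0,1]$ and to $S^1$ are the \emph{arcs} and the \emph{circles} of
$G$. A circle contains every edge whose interior it meets, and exactly
two edges at each of its vertices. It is \emph{Hamiltonian} if it
contains $V(G)$.

Many theorems on finite Hamiltonian cycles have analogues for
Hamiltonian circles; see the survey \cite{DiSurvey}, and
Georgakopoulos's extension \cite{Ge} of Fleischner's theorem. A
recurring difficulty is to avoid passing through an end twice.
K\"undgen, Li and Thomassen \cite{KuLiTh} introduced Hamiltonian
curves, which may repeat ends. Li \cite{Li} then characterized the
graphs with a Hamiltonian circle in terms of these curves, and used
the characterization to extend Paulraja's theorem \cite{Pa} on prisms
of cubic graphs.

Here we give simpler proofs of both of Li's results. The main
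observation is that the vertices between any two vertices of a
Hamiltonian circle induce a connected graph. With it, the subgraph
required by the characterization can be written down directly.

Section 2 states the theorem and compares the two proofs. Section 3
contains the whole proof. Section 4 treats the application to prisms.

\section{Main Result}

The statement involves three further notions. Each end of a subgraph
$F$ of $G$ is included in an end of $G$, and $F$ is \emph{faithful} to
$G$ if the resulting map $\varOmega(F)\to\varOmega(G)$ is a bijection.
The \emph{degree} $d(\alpha)$ of an end $\alpha$ is the largest number
of disjoint rays in it; its \emph{edge-degree} counts edge-disjoint
rays instead. A \emph{Hamiltonian curve} of $G$ is a continuous map
$S^1\to|G|$ under which each vertex has exactly one preimage. A graph
with such a curve is connected.

\begin{theorem}[Li \cite{Li}]\label{ThMain}
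Let $G$ be an infinite locally finite graph. The following are
equivalent:\\
(1) $G$ has a Hamiltonian circle.\\
(2) Some faithful spanning subgraph $F$ of $G$ has a Hamiltonian
curve, and all ends of $F$ have degree $2$.\\
(3) Some faithful spanning subgraph $F$ of $G$ has a Hamiltonian
curve, and all ends of $F$ have degree at most $3$.
\end{theorem}

Our proof gives slightly more: the graph $F$ in (2) can be chosen to
have maximum degree at most 4, to have all ends of edge-degree 2, and
to contain the edges of any given Hamiltonian circle.

The only earlier proof we know is that of \cite{Li}. Its main part,
$(1)\Rightarrow(2)$, rests on the theorem of \cite{KuLiTh} that a
Hamiltonian curve exists if and only if every finite vertex set lies
on a cycle. One direction of that theorem is used to interleave a
sequence of ever larger cycles with a decreasing sequence of spanning
subgraphs. The other direction recovers a curve in the limit graph,
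whose faithfulness and end degrees are then checked by means of the
cycles.

We need neither that theorem nor the two sequences. We join the
endpoints of an arc of the circle by a path on the vertices of that
arc, and repeat this in the gaps left by the path. Faithfulness and
the end degrees can be read off from the gaps, and the curve is the
original circle. For $(3)\Rightarrow(1)$ we keep Li's idea that a
curve visiting an end twice must meet a separator in four vertices.

\section{Proof of Theorem \ref{ThMain}}

We quote three textbook results, all found in \cite{Di}. The first is
Menger's theorem: for finite $k$, if no set of fewer than $k$ vertices
meets all $A$--$B$ paths, then there are $k$ disjoint $A$--$B$ paths.
The second is that a curve between two distinct points of a Hausdorff
space contains an arc between them. The third is the Jumping Arc
Lemma.

\begin{lemma}[see {\cite[Chapter 8]{Di}}]\label{LeJump}
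Let $G$ be connected and $X\subseteq V(G)$. The sets $X$ and
$V(G)\setminus X$ have disjoint closures in $|G|$ if and only if only
finitely many edges leave $X$. In that case every arc meeting both
sets contains one of these edges.
\end{lemma}

The next lemma records standard properties of faithful subgraphs;
compare \cite[Lemma 3.1]{Li} and the bond-faithful subgraphs in
\cite{AuMaPi}.

\begin{lemma}\label{LeFaithful}
Let $F$ be a connected spanning subgraph of $G$.\\
(1) If $F$ is faithful, then the inclusion extends to a homeomorphism
from $|F|$ onto the closed subspace $F\cup\varOmega(G)$ of $|G|$.\\
(2) If every finite vertex set lies in a finite set $S$ such that only
finitely many edges of $G$ join distinct components of $F-S$, then $F$
is faithful.
\end{lemma}

\begin{proof}
Extend the inclusion to $\pi:|F|\to|G|$ by the natural map on ends.
Then $\pi$ is continuous, as it maps $\widehat C(S,\alpha)$ into
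$\widehat C(S,\pi(\alpha))$. Its image is compact and contains $V(G)$,
so it contains $\varOmega(G)$. Hence $F$ is faithful exactly when
$\pi$ is injective, and (1) follows by compactness. For (2), separate
two given ends $\alpha,\beta$ of $F$ by a set $S$ as in the
hypothesis. Only finitely many edges of $G$ leave the component
$C(S,\alpha)$ of $F-S$, and their endvertices separate $\pi(\alpha)$
from $\pi(\beta)$.
\end{proof}

The following fact about end degrees is classical (see Halin \cite{Ha}
and \cite[Lemma 3.3]{Li}). We include the standard argument by
smallest separators.

\begin{lemma}\label{LeSeparator}
Let $\alpha$ be an end of a connected graph $G$, and let $S\subseteq
V(G)$ be finite and non-empty. There is a finite set $X$ of at most
$d(\alpha)$ vertices such that $S$ avoids both $X$ and $C(X,\alpha)$.
\end{lemma}

\begin{proof}
Put $S_0=S$. Given $S_n$, put $D_n=C(S_n,\alpha)$, and let $S_{n+1}$
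be a smallest subset of $V(D_n)$ that meets every ray of $\alpha$
starting in $S_n$. It is finite, since the neighbors of $S_n$ in $D_n$
form such a set. The component $D_{n+1}$ avoids $S_n$, so $S_{n+1}\cup
D_{n+1}\subseteq D_n$.

For $n\geq1$, all $S_n$--$S_{n+1}$ paths lie in
$S_n\cup(D_n-D_{n+1})\subseteq D_{n-1}$, and every ray of $\alpha$
starting in $S_{n-1}$ contains one. By the minimality of $S_n$, it
takes $|S_n|$ vertices to meet all these paths, so $|S_n|$ of them are
disjoint. Concatenating these systems gives $|S_1|$ disjoint rays,
each with a tail in every $D_n$. A path from $S$ to $D_n$ meets the
disjoint sets $S_1,\ldots,S_n$, so each finite vertex set avoids some
$D_n$. Thus the rays belong to $\alpha$, and we can take $X=S_1$.
\end{proof}

\begin{lemma}\label{LeCurve}
Let $G$ be an infinite graph with a Hamiltonian curve. Then all its
ends have degree at least $2$. If they all have degree at most $3$,
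then $G$ has a Hamiltonian circle.
\end{lemma}

\begin{proof}
Any two vertices $u,v$ split the curve into two \emph{halves} from $u$
to $v$. For an end $\alpha$, take $X$ from Lemma \ref{LeSeparator}
with $S=\{u,v\}$. A half through $\alpha$ enters and leaves $\widehat
C(X,\alpha)$, so it contains two vertices of $X$. At least one half
contains $\alpha$, because the image of the curve is closed. Hence
$d(\alpha)\geq2$, and $d(\alpha)\geq4$ if both halves contain
$\alpha$.

Now let all ends have degree at most 3, so that the halves share no
end. They share no inner point of an edge either: both would have to
traverse that edge, which would then be $uv$ and would contain the
whole curve. So for every choice of $u,v$ the halves meet only in $u$
and $v$. Fix $u,v$ and take a $u$--$v$ arc in each half. These two
arcs form a circle. Any other vertex $w$ cuts its half into two closed
parts, which meet only in $w$ by what we proved for the pair $u,w$.
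Hence the arc in that half contains $w$.
\end{proof}

We come to the main observation. A \emph{segment} of a Hamiltonian
circle $C$ is an arc in $C$ whose endpoints are vertices, or a single
vertex. We write $V(I)$ for the set of vertices on a segment $I$. The
first assertion below is also used in \cite{Li}.

\begin{lemma}\label{LeSegment}
If $I$ is a segment of a Hamiltonian circle of $G$, then only finitely
many edges of $G$ leave $V(I)$, and $G[V(I)]$ is connected.
\end{lemma}

\begin{proof}
The vertices outside $I$, if any, lie on a segment disjoint from $I$.
Segments are closed, so Lemma \ref{LeJump} gives the first assertion.
Let $X$ be the vertex set of a component of $G[V(I)]$. Every edge
leaving $X$ also leaves $V(I)$, so there are only finitely many such
edges and $I$ contains none of them. By Lemma \ref{LeJump}, $X=V(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
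Clearly (2) implies (3), and (3) implies (1) by Lemmas \ref{LeCurve}
and \ref{LeFaithful}(1). To prove that (1) implies (2), let $C$ be a
Hamiltonian circle of $G$.

For a segment $I$, use Lemma \ref{LeSegment} to choose a path $P_I$ in
$G[V(I)]$ between the endpoints of $I$. Delete from $I$ the vertices
of $P_I$ and the interiors of all edges incident with them. What
remains is a finite union of disjoint segments, the \emph{children} of
$I$. Generation 0 consists of one segment $I_0$, obtained from $C$ by
deleting the interior of an edge, and generation $n+1$ consists of the
children of the segments in generation $n$. Let $F$ be the spanning
subgraph formed by the edges of $C$ and the paths $P_I$ of all
generations. These paths are disjoint, so $F$ has maximum degree at
most 4.

Every vertex $v$ lies on one of the paths. Otherwise $v$ lies strictly
between the endpoints of a segment $I_n$ of generation $n$, for every
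$n$. Let $J\subseteq I_0$ be the segment from one endpoint of $I_0$ to
$v$. Then each of the disjoint paths $P_{I_n}$ has an edge leaving
$V(J)$, contrary to Lemma \ref{LeSegment}.

Let $S_n$ be the set of vertices on the paths of generations less than
$n$. These sets are finite and increase to $V(G)$. We claim that, for
$n\geq1$,
\begin{quote}
$(*)$ the components of $F-S_n$ are the graphs $F[V(I)]$ with $I$ in
generation $n$, and exactly two edges of $F$ leave each of them.
\end{quote}
Indeed, the paths of $I$ and its descendants cover $V(I)$, and an edge
of $C$ joins the path of each child to the path of its parent. So
$F[V(I)]$ is connected. All other paths avoid $V(I)$, so the only
edges of $F$ leaving $V(I)$ are the two edges of $C$ that join $I$ to
the path of its parent. This proves $(*)$.

By $(*)$ and Lemma \ref{LeSegment}, only finitely many edges of $G$
join distinct components of $F-S_n$. Lemma \ref{LeFaithful} now shows
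that $F$ is faithful and that $C$, which lies in $F\cup\varOmega(G)$,
is a Hamiltonian circle of $F$. Any three rays in one end of $F$ start
in some $S_n$ and enter the same component of $F-S_n$, so by $(*)$ two
of them share an edge. Together with Lemma \ref{LeCurve}, this shows
that every end of $F$ has degree and edge-degree 2.
\end{proof}

\section{Prisms of 3-connected cubic graphs}

The \emph{prism} $G\square K_2$ consists of two copies of $G$ and, for
each vertex, a \emph{rung} joining its two copies. Paulraja \cite{Pa}
showed that finite 3-connected cubic graphs have Hamiltonian prisms.
Li's principal application of Theorem \ref{ThMain} is the infinite
version.

\begin{theorem}[Li \cite{Li}]\label{ThCubic}
The prism of every infinite $3$-connected cubic graph has a
Hamiltonian circle.
\end{theorem}

We follow the route of \v{C}ada, Kaiser, Rosenfeld and Ryj\'a\v{c}ek
\cite{CaKaRoRy} for finite graphs and of \cite{Li} for infinite ones,
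through a bipartite subgraph to a cactus. The two intermediate results
are Theorems 5.3 and 5.4 of \cite{Li}, the first here without the
restriction to cubic graphs. In place of the minimal counterexample
arguments of \cite{Li}, we use maximal subgraphs for the first and a
recursion like that of Section 3 for the second.

Both proofs use the next lemma. It is a variant of the known fact that
an edge lies in only finitely many minimal cuts of a given size (see
\cite{ThWo}).

\begin{lemma}\label{LeCuts}
Let $G$ be $k$-edge-connected, and let $S\subseteq V(G)$ be finite and
non-empty. For $X\subseteq V(G-S)$, let $\delta(X)$ be the set of
edges of $G-S$ leaving $X$. Then only finitely many sets $X$ satisfy
$|\delta(X)|<k$.
\end{lemma}

\begin{proof}
Suppose that $X_1,X_2,\ldots$ are distinct such sets. As $G$ is
countable, we may pass to a subsequence that converges pointwise to a
set $X$. Each edge of $\delta(X)$ lies in almost all $\delta(X_n)$.
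Hence $|\delta(X)|<k$, and $\delta(X)\subseteq\delta(X_n)$ for large
$n$. For large $n$, moreover, the symmetric difference $X\triangle
X_n$ is non-empty and contains no neighbor of $S$. The edges of $G$
leaving it are then those of $\delta(X_n)\setminus\delta(X)$. There
are fewer than $k$ of them, a contradiction.
\end{proof}

\subsection{From 3-edge-connected graphs to bipartite subgraphs}

Call a graph \emph{good} if it is bipartite and each of its edges lies
on a cycle. By Zorn's lemma, every good subgraph of a graph extends to
a maximal good spanning subgraph.

\begin{lemma}\label{LeGood}
If $H$ is a maximal good spanning subgraph of $G$, then every edge of
$G$ between distinct components of $H$ lies in a cut of $G$ of size at
most $2$.
\end{lemma}

\begin{proof}
Color $H$ properly with two colors. Let $Q$ be the loopless multigraph
obtained from $G$ by contracting the components of $H$. Suppose that a
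cycle of $Q$ has an even number of monochromatic edges. By swapping
the colors in some components we can make all its edges bichromatic,
and adding them to $H$ gives a larger good subgraph. So every cycle of
$Q$ has an odd number of monochromatic edges. No two vertices of $Q$
are then joined by three internally disjoint paths, as two of these
would have the same parity. Hence every block of $Q$ with an edge is a
single edge or a cycle, and every edge of $Q$ lies in a cut of size at
most 2. Cuts of $Q$ are cuts of $G$.
\end{proof}

\begin{theorem}\label{ThBipartite}
Every infinite $3$-edge-connected graph $G$ has a faithful spanning
subgraph that is bipartite and $2$-edge-connected.
\end{theorem}

\begin{proof}
For a finite non-empty $S\subseteq V(G)$, choose a maximal good
spanning subgraph $H_S$ of $G-S$. Let $B_S$ consist of the vertices of
$G-S$ that have a neighbor in $G$ outside their component of $H_S$. By
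Lemmas \ref{LeCuts} and \ref{LeGood}, $B_S$ is finite. So some finite
union $K_S$ of cycles of $H_S$ connects every two vertices of $B_S$
that are connected in $H_S$.

Write $V(G)=\{v_1,v_2,\ldots\}$ and put
$S_n=\{v_1,\ldots,v_n\}\cup\bigcup_{i<n}V(K_{S_i})$. The graphs
$K_{S_n}$ are disjoint, so their union is good. Extend it to a maximal
good spanning subgraph $H$ of $G$. By Lemma \ref{LeGood}, $H$ is
connected, and thus 2-edge-connected.

Let $S=S_n$ and let $D$ be a component of $H_S$. A path of $H$ from
any vertex of $D$ to $S$ reaches $B_S$ before it leaves $V(D)$. Since
$K_S\subseteq H-S$, all of $V(D)$ lies in one component of $H-S$.
Every edge of $G$ between distinct components of $H-S$ therefore has
its endvertices in the finite set $B_S$. By Lemma \ref{LeFaithful}(2),
$H$ is faithful.
\end{proof}

\subsection{From 2-edge-connected subcubic graphs to cacti}

By a \emph{cactus} we mean a connected subcubic graph in which each
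block is an edge or a cycle and each vertex lies in at most two
blocks.

\begin{theorem}\label{ThCactus}
Every infinite $2$-edge-connected subcubic graph $G$ contains a cactus
as a faithful spanning subgraph.
\end{theorem}

\begin{proof}
Enumerate $V(G)$. A \emph{piece} is a connected bridgeless induced
subgraph. As $G$ is subcubic, a piece is a single vertex or is
2-connected. Starting from $G$, we split pieces into children and
select some edges, so that at most two selected edges leave each piece
we obtain.

If a piece $B$ is a single vertex, it has no children and we put
$Z_B=B$. Otherwise any two of its vertices lie on a cycle. Choose a
cycle $Z_B$ in $B$ through the endvertices in $B$ of the selected
edges leaving $B$. If there is at most one such edge, let $Z_B$ also
contain the first vertex of $B$. By Lemma \ref{LeCuts}, $B-V(Z_B)$ has
finitely many components and bridges. Deleting the bridges leaves
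finitely many pieces, the \emph{children} of $B$. The bridges form a
forest on the children; root each of its trees at the child containing
its first vertex.

For each child $B'$ select one edge leaving it: a bridge leading away
from the root if there is one, and otherwise an edge to $Z_B$. The
latter exists because at least two edges of $B$ leave $B'$, and at
most one bridge leads towards the root. Now at most two selected edges
leave each child, and only one leaves each root. Following the
selections from any child leads to $Z_B$, so the new edges form a tree
whose nodes are $Z_B$ and the children of $B$.

The first vertex of $B$ lies on $Z_B$, or else it lies in a root $B'$
and then on $Z_{B'}$. Thus the $i$-th vertex of $G$ lies in no piece
of generation $2i$, and the sets $V(Z_B)$ partition $V(G)$. Let $F$
consist of all $Z_B$ and all selected edges. Each selected edge
leaving a piece $B$ ends on $Z_B$. Hence the trees above fit together
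to a tree on the nodes $Z_B$, and $F[V(B)]$ is connected for every $B$
in the construction. A vertex on none of the cycles has degree at most
2 in $F$, so $F$ is a cactus.

The pieces of any one generation cover all but finitely many vertices,
and only finitely many edges of $G$ run between them. So $F$ is
faithful by Lemma \ref{LeFaithful}(2).
\end{proof}

\subsection{Proof of Theorem \ref{ThCubic}}

It remains to pass from the cactus to its prism.

\begin{lemma}\label{LePrism}
If $F$ is a connected faithful spanning subgraph of $G$, then
$F\square K_2$ is faithful to $G\square K_2$.
\end{lemma}

\begin{proof}
Let $S$ be a finite vertex set, and let $X$ be the vertex set of one
of the finitely many components of $F-S$. By Lemma \ref{LeJump}, $X$
and $V(G)\setminus X$ have disjoint closures in $|F|$, and hence in
$|G|$ by Lemma \ref{LeFaithful}(1). So only finitely many edges of $G$
leave $X$. Deleting both copies of $S$ from $F\square K_2$ leaves the
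components $F[X]\square K_2$, and Lemma \ref{LeFaithful}(2) applies.
\end{proof}

The cycles in the next proof are the usual ones from the finite case
(see \cite{CaKaRoRy}).

\begin{lemma}\label{LeCactusCurve}
The prism of an infinite bipartite cactus $F$ has a Hamiltonian curve,
and its ends have degree at most $2$.
\end{lemma}

\begin{proof}
Let $F_0$ be a block of $F$, and let $F_{n+1}$ be the union of the
blocks meeting $F_n$. For a cut-vertex $v$, let $D_v$ be the component
of $F-v$ that avoids $F_0$. Each component of $F-V(F_n)$ is some
$D_v$, and $D_v\square K_2$ has only two neighbors in the prism, the
copies of $v$. So all ends of the prism have degree at most 2.

The prism of a block has a Hamiltonian cycle through all its rungs:
this is clear for an edge, and for an even cycle we take its edges
alternately in the two copies. Let $C_0$ be this cycle for $F_0$. The
blocks added to $F_n$ are disjoint, and each such block $B$ meets
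$F_n$ in one vertex $v$. Obtain $C_{n+1}$ from $C_n$ by replacing the
rung at each such $v$ with the rest of the cycle for $B$. Inductively,
$C_n$ is a Hamiltonian cycle of $F_n\square K_2$ that contains the
rung at every vertex lying in just one block of $F_n$.

Choose homeomorphisms $\sigma_n:S^1\to C_n$ such that $\sigma_{n+1}$
differs from $\sigma_n$ only on the open intervals $U_v$ that
$\sigma_n$ maps onto the interiors of the replaced rungs. If $p\in
S^1$ lies in only finitely many $U_v$, let $\sigma(p)$ be the eventual
value of $\sigma_n(p)$. Otherwise $p$ lies in intervals
$U_{v_1}\supset U_{v_2}\supset\cdots$, where $v_1,v_2,\ldots$ lie
along a ray of $F$. Let $\sigma(p)$ then be the end $\alpha$ of the
prism that contains the copies of this ray.

In the first case $\sigma$ agrees with some $\sigma_n$ near $p$. In
the second, $\sigma$ maps $U_{v_i}$ into $\widehat C(\{v_i\}\times
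V(K_2),\alpha)$, and these sets form a neighborhood basis at $\alpha$.
So $\sigma$ is continuous. Each vertex has the same unique preimage
under almost all $\sigma_n$, so $\sigma$ is a Hamiltonian curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCubic}]
Let $G$ be infinite, 3-connected and cubic. Faithfulness is
transitive, so Theorems \ref{ThBipartite} and \ref{ThCactus} give a
faithful spanning bipartite cactus $F$ in $G$. By Lemmas \ref{LePrism}
and \ref{LeCactusCurve}, the subgraph $F\square K_2$ of $G\square K_2$
satisfies condition (3) of Theorem \ref{ThMain}.
\end{proof}

\end{document}
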